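\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\bb{\mathbb}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand\ee{\varepsilon}
\newcommand\Nov{\mathscr N}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fibring of random groups]
{Conditioned limit theorems and fibring of random groups of deficiency one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n$ be the group with $d\geq 2$ generators and $d-1$ independent uniform
cyclically reduced relators of length $n$. We prove that the probability that
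$G_n$ is free-by-cyclic converges to a limit $p_d\in(0,1)$. For $d=2$ the
existence of this limit was left open by Dunfield and Thurston in 2006.
More generally, we find the limit law of the number of points in the
Bieri--Neumann--Strebel invariant of $G_n$. It is expressed through the harmonic
measure of the non-backtracking walk conditioned to stay in a half-space.
For $d=2$ we obtain an integral formula for the limit and the bounds
$0.8<p_2<0.932$.
\end{abstract}

\subjclass[2020]{Primary 20P05, 20F65; Secondary 60F05, 60J10}
\keywords{Random groups; free-by-cyclic groups; conditioned limit theorems;
harmonic measure; Novikov ring}
\maketitle

\tableofcontents

\section{Statement of the results and motivation}

\subsection{Main results}
Let $F$ be the free group on $x_1,\ldots,x_d$, where $d\geq 2$. Set
$A=\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$ and $m=d-1$. For each $n$, fix lengths
$n_1,\ldots,n_m\in[n/2,n]$, and let $w_1,\ldots,w_m$ be independent uniform
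cyclically reduced words of these lengths. We study the random group
\[
G_n=\langle x_1,\ldots,x_d\mid w_1,\ldots,w_m\rangle .
\]
The basic case is $n_i=n$. The model with relators of length at most $n$ is
covered by conditioning on the lengths.

A group is \emph{free-by-cyclic} if it has a finitely generated free normal
subgroup with quotient $\bb Z$. This property obeys no zero-one law. For $d=2$,
Dunfield and Thurston \cite[Theorem 6.1]{DT} showed that for all large $n$,
\begin{equation}\label{eq-DT}
0.0006<\bb P(G_n\text{ is free-by-cyclic})<0.975 .
\end{equation}
Their experiments indicated that the probability converges. We shall prove that
it does, for every $d$, and identify the limit.

Write $g\mapsto\bar g$ for the abelianization $F\to\bb Z^d$, and $F'$ for its
kernel. A unit vector $\theta\in\bb S^{d-1}$ defines a \emph{height}
$\theta(g)=\langle\theta,\bar g\rangle$. We call $\theta$ \emph{generic} if its
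coordinates are linearly independent over $\bb Q$. In that case the elements of
height $0$ are those of $F'$. The uniform probability on $\bb S^{d-1}$ is denoted
by $d\theta$.

Let $\bb X\subset A^{\bb Z}$ be the subshift of finite type formed by the reduced
bi-infinite words $\gamma$. The \emph{vertices} $g_k\in F$ of $\gamma$ are given
by $g_0=1$ and $g_k=g_{k-1}\gamma_k$, $k\in\bb Z$. A \emph{window} of radius
$\ell\geq1$ is a reduced word $u=(u_{1-\ell},\ldots,u_\ell)$. It determines a
cylinder $[u]\subset\bb X$ and the vertices $g_{-\ell},\ldots,g_\ell$. Let $\nu$
be the stationary Markov measure with $\nu[u]=(2d)^{-1}(2d-1)^{1-2\ell}$. Set
$\nu_s=\nu(\,\cdot\mid\gamma_0=s)$, and let $\bb E_s$ be the corresponding
expectation. For $t\geq0$, consider the exit times
\[
\tau_t=\inf\{k\geq1:t+\theta(g_k)<0\},\qquad
\tau^\circ_t=\inf\{k\geq1:t+\theta(g_k)\leq0\}
\]
and the harmonic function
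\begin{equation}\label{eq-defV}
V_\theta(s,t)=\lim_{N\to\infty}\bb E_s\big(t+\theta(g_N);\ \tau_t>N\big).
\end{equation}
The function $V^\circ_\theta$ is defined in the same way from $\tau_t^\circ$.
A window is \emph{admissible} if $\theta(g_k)>0$ for $-\ell\leq k<0$ and
$\theta(g_k)\geq0$ for $0<k\leq\ell$. All our limits are expressed through the
following measure.

\begin{theorem}\label{Thm-measure}
Let $\theta$ be generic. The functions $V_\theta$ and $V^\circ_\theta$ are well
defined and positive. There is a unique probability measure $\mu_\theta$ on
$\bb X$ which vanishes on the non-admissible cylinders and satisfies
\begin{equation}\label{eq-mu}
\mu_\theta[u]=2(d-1)\,\nu[u]\,
V^\circ_\theta\big(u_{1-\ell}^{-1},\theta(g_{-\ell})\big)\,
V_\theta\big(u_\ell,\theta(g_\ell)\big)
\end{equation}
for every admissible window $u$ of radius $\ell$. Moreover,
$\theta(g_k)\to+\infty$ as $|k|\to\infty$, $\mu_\theta$-almost surely.
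\end{theorem}

Borrowing the terminology of \cite{GQX}, we call $\mu_\theta$ the
\emph{harmonic measure}. It describes a long relator seen from its lowest point.
To make this precise, let $w$ be a cyclically reduced word with $\theta(w)=0$.
The heights of its prefixes form a function on the circle $\bb Z/|w|\bb Z$.
For $K\geq0$, let $D_{\theta,K}(w)$ be the length of a shortest arc containing
all the positions where this function is within $K$ of its minimum. Let
$\Gamma_\theta(w)\in\bb X$ be the periodic extension of $w$, with the origin at
the beginning of such an arc for $K=0$. Ties between arcs are broken by any fixed
rule. Finally, let $\theta_n$ be chosen uniformly among the unit vectors
orthogonal to $\bar w_1,\ldots,\bar w_m$.

\begin{theorem}\label{Thm-local}
With probability tending to $1$, the vectors $\bar w_1,\ldots,\bar w_m$ are
linearly independent. As $n\to\infty$, the law of
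\[
\big(\theta_n,\ (\Gamma_{\theta_n}(w_i))_{i\leq m},\
(\Gamma_{-\theta_n}(w_i))_{i\leq m}\big)
\]
converges weakly to
$d\theta\,\mu_\theta^{\otimes m}(d\boldsymbol\gamma)\,
\mu_{-\theta}^{\otimes m}(d\boldsymbol\gamma')$.
For every $K$, the random variables $D_{\pm\theta_n,K}(w_i)$ form a tight family.
\end{theorem}

Let $G$ be a quotient of $F$. Its Bieri--Neumann--Strebel invariant $\Sigma(G)$
consists of those $\theta\in\bb S^{d-1}$ which factor through $G$ and for which
$\{\theta\geq0\}$ spans a connected subgraph of the Cayley graph. With
probability tending to $1$, we thus have
$\Sigma(G_n)\subset\{\theta_n,-\theta_n\}$.

The \emph{Novikov ring} $\Nov(G,\theta)$ consists of the formal sums
$\sum_{g\in G}a_gg$, $a_g\in\bb Q$, whose support has finitely many elements
below any given height. The Fox derivatives of a word $\gamma$ are
\begin{equation}\label{eq-Fox}
\partial_j\gamma=\sum_{k:\,\gamma_k=x_j}g_{k-1}-\sum_{k:\,\gamma_k=x_j^{-1}}g_k,
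\qquad 1\leq j\leq d.
\end{equation}
By Theorem \ref{Thm-measure}, they belong to $\Nov(F,\theta)$ for
$\mu_\theta$-almost every $\gamma$. For
$\boldsymbol\gamma=(\gamma^1,\ldots,\gamma^m)$, consider the square matrix
$M(\boldsymbol\gamma)=(\partial_j\gamma^i)_{i,j\leq m}$, and set
\[
q_d(\theta)=\mu_\theta^{\otimes m}\big(\boldsymbol\gamma:\
M(\boldsymbol\gamma)\text{ has a left inverse over }\Nov(F,\theta)\big).
\]

\begin{theorem}\label{Thm-BNS}
Let $d\geq2$. Then $0<q_d(\theta)<1$ for every generic $\theta$, and for
$k=0,1,2$,
\[
\lim_{n\to\infty}\bb P\big(\#\Sigma(G_n)=k\big)
=\binom2k\int_{\bb S^{d-1}}q_d(\theta)^k\big(1-q_d(\theta)\big)^{2-k}\,d\theta .
\]
\end{theorem}

The case $k=2$ settles the convergence problem.

\begin{corollary}\label{Cor-main}
For every $d\geq2$,
\[
\lim_{n\to\infty}\bb P(G_n\text{ is free-by-cyclic})
=p_d:=\int_{\bb S^{d-1}}q_d(\theta)^2\,d\theta\in(0,1).
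\]
\end{corollary}

For two generators, the limit involves only the harmonic function.

\begin{theorem}\label{Thm-two}
Let $d=2$. For generic $\theta=(\theta_1,\theta_2)$ with $\theta_1,\theta_2>0$,
\[
q_2(\theta)=\tfrac13\,V^\circ_\theta(x_1,\theta_1)\,V^\circ_\theta(x_2,\theta_2),
\]
and $q_2$ is invariant under changes of sign of the coordinates. Moreover,
\[
0.8<p_2<0.932 .
\]
\end{theorem}

In particular, most two-generator one-relator presentations of large length
define free-by-cyclic groups. The upper bound is slightly below the empirical
value $0.94$ reported in \cite{DT}. We have not repeated those experiments, and
all the numerical steps of our proof can be checked by hand. We do not know how
$p_d$ behaves as $d\to\infty$.

\subsection{Previous work and motivation}
Brown \cite{Brown} computed $\Sigma(G)$ for two-generator one-relator groups.
If $\theta$ vanishes on the relator and on neither generator, then
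$\theta\in\Sigma(G)$ exactly when the height attains its minimum only once along
the relator. The bounds \eqref{eq-DT} rest on this criterion. Sapir and
\v Spakulov\'a \cite{SS} used Brownian motion to study random one-relator groups
with more generators. In deficiency one and for general $d$, Kielak, Kropholler
and Wilkes \cite{KKW} proved that the probability of being free-by-cyclic stays
away from $0$. Kudlinska \cite{Kud} proved that it stays away from $1$, and that
$\Sigma(G_n)$ is non-symmetric with probability bounded below. As far as we know,
the existence of the limit was not known for any $d$.

Our starting point is the work of Grama, Quint and Xiao \cite{GQX} on Birkhoff
sums over a subshift of finite type conditioned to stay positive. It builds on
the harmonic function method of \cite{DW,GLL}. We take two ideas from \cite{GQX}.
The first is to describe the conditioned sum by a harmonic measure on whole
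trajectories, with a second factor supplied by time reversal. The second is to
absorb a bounded change of the trajectory into a shift of the starting point.
For independent increments, the walk seen from its minimum is classical, see
\cite{Ber,BD}.

Two obstacles have to be overcome. First, the observable $\theta_n$ depends on
all the letters of the relators, and the minimum and the maximum must be treated
together. The theorems of \cite{GQX,GLL} concern a fixed observable. We prove the
estimates that we need uniformly in $\theta$, and derive from them a coupling
which decouples the two extrema.

The second obstacle is algebraic. The conditions used in \cite{KKW,Kud} are
sufficient conditions, read at the lowest points of the relators. When $d\geq3$,
the terms of lowest height of the Fox matrix form a degenerate matrix with
positive probability, for instance when two relators turn through the same
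corner. These terms then decide nothing. We show that a finite, but unbounded,
sequence of row operations almost surely removes the degeneracy. This uses
Cohn's theory of free ideal rings \cite{Cohn}. Small cancellation then transfers
the outcome from $F$ to $G_n$.

\section{Background and auxiliary statements}

\subsection{The non-backtracking walk and its martingale}
Under $\nu$, the letters form an irreducible aperiodic Markov chain with
transitions $P(s,s')=(2d-1)^{-1}$ for $s'\neq s^{-1}$. The reversed word
$(\gamma_{1-k}^{-1})_{k\in\bb Z}$ also has law $\nu$. We refer to this as
\emph{duality}. Since $\bb E_s\bar\gamma_1=\bar s/(2d-1)$, the sequence
\[
Y_k=\theta(g_k)+\frac{\theta(\gamma_k)}{2d-2},\qquad k\geq0,
\]
is a martingale with bounded increments, and $|Y_k-\theta(g_k)|\leq1/2$.
Given $\gamma_k=s$, the variance of $Y_{k+1}-Y_k$ is
\[
\frac{2(2d-1)-2d\,\theta(s)^2}{(2d-2)^2}\geq\frac1{2d-2}.
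\]
Its average over $s$ is $\sigma^2=1/(d-1)$, whatever $\theta$ is. By the
martingale invariance principle, under each $\nu_s$ the process
$(\bar g_{\lfloor Nt\rfloor}/(\sigma\sqrt N))_{t\geq0}$ converges in law to a
standard Brownian motion in $\bb R^d$.

We also use the lattice local limit theorem for finite Markov chains \cite{GH}
(see \cite{Sharp} for free groups). Let $\phi$ be the centred Gaussian density
with covariance $\sigma^2I$. Uniformly in $s,s'\in A$ and in $v\in\bb Z^d$ with
$v_1+\cdots+v_d\equiv N\pmod 2$,
\begin{equation}\label{eq-LLT}
N^{d/2}\,\nu_s(\bar g_N=v,\ \gamma_N=s')=d^{-1}\phi(v/\sqrt N)+o(1).
\end{equation}
Parity is the only arithmetic constraint. Indeed, the pairs $(\bar s,1)$ given by
the transitions $s\to s$ generate a subgroup of index two in $\bb Z^{d+1}$.

\subsection{The Novikov ring and the Fox matrix}
For a matrix $B$ over $\Nov(G,\theta)$, let $\val B=\val_\theta B$ be the least
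height occurring in the supports of its entries, with $\val0=+\infty$. Then
$\val(BB')\geq\val B+\val B'$, and $I+B$ is invertible when $\val B>0$.

\begin{lemma}\label{Lem-Sikorav}
Let $G=\langle x_1,\ldots,x_d\mid w_1,\ldots,w_m\rangle$. Suppose that $\theta$
vanishes on the relators and that $\theta(x_d)\neq0$. Then $\theta\in\Sigma(G)$
if and only if $M=(\partial_jw_i)_{i,j\leq m}$ has a left inverse over
$\Nov(G,\theta)$.
\end{lemma}

\begin{proof}
By Sikorav's theorem \cite{Sik,Bieri}, $\theta\in\Sigma(G)$ if and only if the
first homology of $G$ with coefficients in the integral Novikov ring vanishes.
Since $x_d-1$ is a unit of that ring, a $1$-cycle is determined by its first $m$
coordinates, and these are arbitrary. So the homology vanishes if and only if $M$
has a left inverse with integer coefficients.

It remains to see that a left inverse $B$ with rational coefficients yields one
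with integer coefficients. Let $y=x_d^{\pm1}$ have positive height. The $j$-th
row of $I$ corresponds to the infinite path $\ldots,y^2,y,1,x_j,x_jy,\ldots$ in
the Cayley graph. Truncating the $j$-th row of $B$, we get a finite rational
cycle which agrees with this path up to any prescribed height. Subtract from this
cycle the segment of the path from $y^k$ to $x_jy^k$, with $k$ large. What
remains is a finite chain at large height with boundary $y^k-x_jy^k$. Its support
therefore connects these two vertices, and we can close the segment into an
integral cycle at large height. This gives a matrix $B'$ over $\bb ZG$ with
$\val(B'M-I)>0$. Then $(B'M)^{-1}B'$ is the required inverse.
\end{proof}

\subsection{Modules over a free group algebra}
Set $R=\bb Q[F']$. As $F'$ is free, every submodule of a free left $R$-module is
free \cite{Lewin,Cohn}. Ranks are well defined, thanks to the augmentation
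$R\to\bb Q$. The next two facts are due to Cohn \cite{Cohn}, and we recall their
proofs.

\begin{lemma}\label{Lem-fir}
{\rm1.} For any $m\times m$ matrix $L$ over $R$, there is $Q\in GL_m(R)$ such
that $QL$ consists of left linearly independent rows followed by zero rows.

{\rm2.} For any $r$, a free $R$-module contains no infinite strictly increasing
chain of submodules of rank at most $r$.
\end{lemma}

\begin{proof}
The map $a\mapsto aL$ on $R^m$ has free image and free kernel. For the rows of
$Q$, take a lifted basis of the image followed by a basis of the kernel.

For the second assertion, consider a counterexample
$0\neq N_1\subsetneq N_2\subsetneq\cdots$ with $r$ minimal. Its union is free of
infinite rank. Write the union as $N'\oplus N''$, where $N'$ has finite rank and
contains $N_1$. The projection $N_i\to N''$ splits over its image and has a
non-zero kernel, so its image has rank at most $r-1$. These images exhaust $N''$,
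which is not finitely generated. This contradicts the minimality of $r$.
\end{proof}

\subsection{Small cancellation}
With probability tending to $1$, the presentation of $G_n$ satisfies $C'(1/6)$
and no relator is a proper power \cite{AO}. It is then aspherical. Moreover, by
Greendlinger's lemma, every non-empty reduced word which is trivial in $G_n$
contains more than half of a cyclic conjugate of some $w_i^{\pm1}$, see
\cite{LS}. Let $H_K$ be the subgroup generated by the elements of $F'$ of length
at most $K$. The following is a special case of a result of Arzhantseva
\cite{Arz}.

\begin{lemma}\label{Lem-embed}
For every integer $K$, the map $H_K\to G_n$ is injective with probability tending
to $1$.
\end{lemma}

\begin{proof}
Every prefix $g$ of a reduced word in $H_K$ satisfies $|\bar g|\leq K$. Hence
such a word does not contain $x_1^{\pm(2K+1)}$. Cut each relator into eight
nearly equal arcs. With probability tending to $1$, each arc contains
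$x_1^{2K+1}$. Any half of a cyclic relator contains one of the arcs, so
Greendlinger's lemma gives the result.
\end{proof}

\section{Harmonicity for the non-backtracking walk}

Lemmas \ref{Lem-V}, \ref{Lem-cont}, \ref{Lem-tail} and \ref{Lem-forget} are
stated for the pair $(\tau_t,V_\theta)$. They also hold for
$(\tau^\circ_t,V^\circ_\theta)$, with the same proofs.

\subsection{The harmonic function}
Given the starting point $t$, set
\[
T_\rho=\inf\{k\geq0:t+\theta(g_k)\geq\rho\}.
\]

\begin{lemma}\label{Lem-V}
For all $\theta\in\bb S^{d-1}$, $s\in A$ and $t\geq0$, the limit
\eqref{eq-defV} exists, and
\begin{equation}\label{eq-Vt}
V_\theta(s,t)=\bb E_s(Y_0-Y_{\tau_t}),\qquad |V_\theta(s,t)-t|\leq2 .
\end{equation}
The sequence $V_\theta(\gamma_k,t+\theta(g_k))\mathbf 1_{\{\tau_t>k\}}$ is a
martingale under $\nu_s$. For $\rho\geq\max(t,4)$,
\begin{gather}
(\rho-2)\,\nu_s(T_\rho<\tau_t)\leq V_\theta(s,t)
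\leq(\rho+3)\,\nu_s(T_\rho<\tau_t),\label{eq-ruin}\\
\bb E_s(T_\rho\wedge\tau_t)\leq c\,(1+t)\rho,\label{eq-time}
\end{gather}
where $c$ depends only on $d$.
\end{lemma}

\begin{proof}
The martingale $Y$ has bounded increments and conditional variances bounded
below. It therefore oscillates, and $\tau_t$ is almost surely finite. Optional
stopping gives
\[
\bb E_s(t+Y_N;\tau_t>N)=t+Y_0-\bb E_s(t+Y_{\tau_t};\tau_t\leq N).
\]
Since $|t+Y_{\tau_t}|\leq3/2$, letting $N\to\infty$ proves \eqref{eq-Vt}. The
martingale property follows from \eqref{eq-defV} by conditioning on the first
letter. Stop this martingale at $T_\rho$, where the height lies in
$[\rho,\rho+1]$. Together with \eqref{eq-Vt}, this gives \eqref{eq-ruin}.
Finally,
\[
\frac{\bb E_s(T_\rho\wedge\tau_t)}{2d-2}
\leq\bb E_s(t+Y_{T_\rho\wedge\tau_t})^2
\leq(\rho+2)^2\,\frac{t+2}{\rho-2}+3,
\]
which proves \eqref{eq-time}.
\end{proof}

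\begin{lemma}\label{Lem-cont}
Let $\theta$ be generic. There is $c_\theta>0$ such that
$V_\theta(s,t)\geq c_\theta(1+t)$ for all $s\in A$ and $t\geq0$. If $g\in F$ and
$\theta(g)\geq0$, the function $\theta'\mapsto V_{\theta'}(s,\theta'(g))$ is
continuous at $\theta$.
\end{lemma}

\begin{proof}
There are $d\geq2$ letters of positive height, so one of them may follow $s$.
Repeating this letter shows that $\nu_s(T_4<\tau_t)$ is bounded below for
$t\leq4$. The lower bound now follows from \eqref{eq-ruin} and \eqref{eq-Vt}.

Take a large $\rho\notin\theta(F)$, and let $t=\theta'(g)$. For each $j$, the
event $\{T_\rho<\tau_t,\ T_\rho\leq j\}$ defined by $\theta'$ is the same for all
$\theta'$ close to $\theta$. By \eqref{eq-time}, it follows that
$\nu_s(T_\rho<\tau_t)$ is continuous at $\theta'=\theta$. We conclude by letting
$\rho\to\infty$ in \eqref{eq-ruin}.
\end{proof}

\subsection{The exit time}
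For a fixed observable, the following asymptotic is known from \cite{GLL}. We
need it uniformly in $\theta$.

\begin{lemma}\label{Lem-tail}
Uniformly in $\theta\in\bb S^{d-1}$, $s\in A$ and $t$ in a bounded subset of
$\bb R_+$,
\[
\lim_{k\to\infty}\sigma\sqrt{\pi k/2}\ \nu_s(\tau_t>k)=V_\theta(s,t).
\]
\end{lemma}

\begin{proof}
Fix $\delta,\eta\in(0,1)$ and let $\rho=\delta\sqrt k$. By the strong Markov
property,
\begin{align*}
\nu_s(\tau_t>k)&\geq\nu_s(T_\rho<\tau_t)\min_{s'}\nu_{s'}(\tau_\rho>k),\\
\nu_s(\tau_t>k)&\leq\nu_s(T_\rho<\tau_t)\max_{s'}
\nu_{s'}\big(\tau_{\rho+1}>(1-\eta)k\big)+\nu_s(T_\rho\wedge\tau_t>\eta k).
\end{align*}
By \eqref{eq-time}, the last term is at most $c(1+t)\delta/(\eta\sqrt k)$. By
\eqref{eq-ruin}, $\sqrt k\,\nu_s(T_\rho<\tau_t)\to V_\theta(s,t)/\delta$
uniformly. The invariance principle and the compactness of the sphere show that,
for $a>0$ and uniformly in $\theta$,
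\[
\nu_{s'}(\tau_{\rho+O(1)}>ak)\longrightarrow
\sqrt{2/\pi}\int_0^{\delta/(\sigma\sqrt a)}e^{-x^2/2}\,dx .
\]
Let $k\to\infty$, then $\delta\to0$, then $\eta\to0$.
\end{proof}

\subsection{The harmonic measure and the proof of Theorem \ref{Thm-measure}}
By the martingale property in Lemma \ref{Lem-V} and duality, the values
\eqref{eq-mu} are consistent as $\ell$ varies. They define a unique finite
measure $\mu_\theta$, which charges every admissible cylinder by
Lemma \ref{Lem-cont}.

Let $\vartheta_N\to\theta$ be unit vectors. Let $\kappa$ be the first index in
$[0,N]$ at which $\vartheta_N(g_k)$ is minimal. For a window $u$ of radius
$\ell$, set
\[
B_{k,u}=\{\kappa=k,\ (\gamma_{k+1-\ell},\ldots,\gamma_{k+\ell})=u\}.
\]
For large $N$, the admissible windows of radius $\ell$ are the same for
$\vartheta_N$ and $\theta$. Let $u$ be one of them, and let $t_-$ and $t_+$ be
the $\vartheta_N$-heights of its end vertices. By the Markov property and
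duality,
\begin{equation}\label{eq-split}
\nu(B_{k,u})=\nu[u]\ \nu_{u_{1-\ell}^{-1}}(\tau^\circ_{t_-}>k-\ell)\
\nu_{u_\ell}(\tau_{t_+}>N-k-\ell).
\end{equation}
Apply Lemmas \ref{Lem-tail} and \ref{Lem-cont}, and recall that
$2/\sigma^2=2(d-1)$. For any $\ee>0$ we get, uniformly in
$k\in[\ee N,(1-\ee)N]$,
\begin{equation}\label{eq-arcsine}
\nu(B_{k,u})=\frac{\mu_\theta[u]+o(1)}{\pi\sqrt{k(N-k)}} .
\end{equation}
By the invariance principle, the law of $\kappa/N$ converges to the arcsine law.
Summing \eqref{eq-arcsine} over $k$ and $u$ therefore gives
$\mu_\theta(\bb X)=1$.

From any height in $[0,K]$, the walk exits within a bounded number of steps with
probability bounded below. Hence
$\sum_{k\geq1}\nu(\tau_0>k,\ \theta(g_k)\leq K)<\infty$. Since $V_\theta$ is
bounded on $A\times[0,K]$, we get
$\sum_{k\geq1}\mu_\theta(\theta(g_k)\leq K)<\infty$. The same argument applies to
negative $k$. The Borel--Cantelli lemma completes the proof of
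Theorem \ref{Thm-measure}. \qed

\medskip
We record a consequence. As $|V_\theta-V_\theta^\circ|\leq4$ and
$\tau^\circ_t$ is finite,
\begin{equation}\label{eq-noreturn}
\lim_{k\to\infty}\bb E_s\big(V_\theta(\gamma_k,t+\theta(g_k));\
\tau_t^\circ>k\big)=V^\circ_\theta(s,t).
\end{equation}
So, for admissible $u$, the $\mu_\theta$-measure of
$[u]\cap\{\theta(g_k)>0\text{ for all }k>\ell\}$ is obtained by replacing
$V_\theta$ with $V_\theta^\circ$ in \eqref{eq-mu}. In particular, it is positive.

\section{Conditioned limit theorems}

\subsection{Loss of memory}
We first show that, after a bounded number of steps, the conditioned walk is
close to a law which does not depend on its initial state. The errors are
absorbed by lowering the starting point.

\begin{lemma}\label{Lem-forget}
Let $K,t_0,v_0,\eta>0$. There are $\rho,C,k_0$ with the following property.
Let $\theta\in\bb S^{d-1}$, $s\in A$ and $t\in[0,t_0]$ satisfy
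$V_\theta(s,t)\geq v_0$, and let $k\geq k_0$. Then one can couple $\gamma$ of law
$\nu_s(\,\cdot\mid\tau_t>k)$ and $\xi$ of law $\nu(\,\cdot\mid\tau_\rho>k)$ so
that, with probability at least $1-\eta$, there is $j\leq C$ for which
\[
\gamma_{j+i}=\xi_i\quad(i\geq1),\qquad t+\theta(g_i)>K\quad(j\leq i\leq k).
\]
\end{lemma}

\begin{proof}
Let $\delta=\eta/4$. Choose $a$ such that all the entries of $P^a$ are at least
$(1-\delta)/(2d)$. Choose $\rho\geq\max(t_0,4)$ so large that
$\rho'=\rho+a+K+1$ satisfies $\rho-2\geq(1-\delta)(\rho'+3)$. Set
$j=T_{\rho'}+a$ and $\Omega=\{T_{\rho'}<\tau_t,\ j\leq C\}$. By \eqref{eq-ruin}
and \eqref{eq-time}, we can choose $C$ such that
\[
\nu_s(\Omega)\geq(1-\delta)\,V_\theta(s,t)/(\rho'+3).
\]

Let $B\subset\{\tau_\rho>k\}$ be a measurable set of one-sided words. If $\Omega$
occurs and $(\gamma_{j+i})_{i\geq1}\in B$, then $t+\theta(g_i)>K$ for
$T_{\rho'}\leq i\leq j+k$. In particular $\tau_t>k$. The strong Markov property
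at $T_{\rho'}$ gives
\[
\nu_s\big(\Omega,\ (\gamma_{j+i})_{i\geq1}\in B\mid\tau_t>k\big)
\geq(1-\delta)\,\nu_s(\Omega)\,\frac{\nu(\tau_\rho>k)}{\nu_s(\tau_t>k)}\
\nu(B\mid\tau_\rho>k).
\]
By Lemma \ref{Lem-tail} and \eqref{eq-Vt}, the fraction is at least
$(1-\delta)(\rho-2)/V_\theta(s,t)$ for large $k$. So the right-hand side is at
least $(1-\eta)\,\nu(B\mid\tau_\rho>k)$. This domination of measures provides
the coupling.
\end{proof}

\subsection{The two extrema of a reduced word}
Let $\vartheta_N\to\theta$, with $\theta$ generic. Let $\kappa$ and $\kappa'$ be
the first indices in $[0,N]$ at which $\vartheta_N(g_k)$ is minimal and maximal,
respectively.

\begin{proposition}\label{Prop-free}
Under $\nu$, the law of
$\big((\gamma_{\kappa+i})_{i},(\gamma_{\kappa'+i})_{i},\bar g_N/\sqrt N\big)$
converges to $\mu_\theta\otimes\mu_{-\theta}\otimes\phi(x)dx$. For every $K$, the
diameters of the sets
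$\{k\in[0,N]:\vartheta_N(g_k)\leq\vartheta_N(g_\kappa)+K\}$ are tight.
\end{proposition}

\begin{proof}
Fix $\ell$, $\ee$ and $\eta$, and let $k\in[\ee N,(1-\ee)N]$. Given $B_{k,u}$,
the two words read outwards from the window are independent. Their laws are the
conditioned laws appearing in \eqref{eq-split}. By Lemma \ref{Lem-cont}, we may
apply Lemma \ref{Lem-forget} to both. Together with the arcsine law, this proves
the tightness.

Let $u$ and $u'$ be two admissible windows of radius $\ell$. The reference laws
in Lemma \ref{Lem-forget} are the same for $u$ and $u'$. Hence we can couple
$\gamma$ of law $\nu(\,\cdot\mid B_{k,u})$ with $\gamma'$ of law
$\nu(\,\cdot\mid B_{k,u'})$ so that the following holds with probability at least
$1-4\eta$. For some $a,a',b,b'\in[0,C_1]$, where $C_1=C+\ell$,
\begin{equation}\label{eq-match}
\gamma_{k+b+i}=\gamma'_{k+b'+i},\qquad
\gamma_{k-a+1-i}=\gamma'_{k-a'+1-i}\qquad(i\geq1).
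\end{equation}
In that case the values of $\bar g_N$ for the two words differ by $O(C_1)$.

Call $\gamma$ \emph{good} if its maximal heights on $[0,\kappa]$ and on
$[\kappa,N]$ differ by more than $10C_1$, and the larger one exceeds the heights
at $0$ and $N$ by more than $10C_1$. By the invariance principle,
$\nu(\gamma\text{ is good})\to1$. Suppose that $\gamma$ is good and that
\eqref{eq-match} holds, and measure heights from position $k$. On each side of
$k$, the heights of matched vertices differ by a constant of modulus at most
$2C_1$. The vertices in $[0,N]$ without a match in $[0,N]$ are within $C_1$ of
$0$, $k$ or $N$. So the first maxima of $\gamma$ and $\gamma'$ are matched, and
the windows of radius $\ell$ around them are equal.

Let $\Phi$ be a $[0,1]$-valued function of the window at $\kappa'$ and of
$\bar g_N/\sqrt N$, Lipschitz in the second variable. By \eqref{eq-arcsine},
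$\nu(B_{k,u}\mid\kappa=k)\to\mu_\theta[u]>0$ uniformly in $k$. Therefore
\[
\limsup_{N\to\infty}\sum_{\ee N\leq k\leq(1-\ee)N}\nu(\kappa=k)\,
\big|\nu(\Phi\mid B_{k,u})-\nu(\Phi\mid B_{k,u'})\big|\leq4\eta .
\]
Average over $u'$ with the weights $\nu(B_{k,u'}\mid\kappa=k)$, and let $\eta$
and $\ee$ tend to $0$. This gives
\[
\nu(\Phi;\text{ the window at }\kappa\text{ is }u)-\mu_\theta[u]\,\nu(\Phi)
\longrightarrow0 .
\]
The same statement for $-\vartheta_N$, with $\Phi$ depending only on
$\bar g_N/\sqrt N$, identifies the joint limit of the last two components.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-local}}
We first fix the abelianization of the relator.

\begin{proposition}\label{Prop-cyclic}
Let $v_n\in\bb Z^d$ satisfy $|v_n|=O(\sqrt n)$ and the parity condition. Let
$\vartheta_n$ be unit vectors orthogonal to $v_n$ which converge to a generic
$\theta$. Let $w$ be uniform among the cyclically reduced words of length $n$
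with $\bar w=v_n$. Then the law of
$(\Gamma_{\vartheta_n}(w),\Gamma_{-\vartheta_n}(w))$ converges to
$\mu_\theta\otimes\mu_{-\theta}$, and the variables $D_{\pm\vartheta_n,K}(w)$ are
tight for every $K$.
\end{proposition}

\begin{proof}
We may assume that $v_n/\sqrt n\to v$. The word $w$ has the law of
$\gamma_1\cdots\gamma_n$ under $\nu$, given $\bar g_n=v_n$ and
$\gamma_n\neq\gamma_1^{-1}$. Let $0<\ee\leq1/4$ and $N=n-\lfloor\ee n\rfloor$.
By the Markov property and \eqref{eq-LLT}, the law of the first $N$ letters of
$w$ has density
\[
\ee^{-d/2}\,\phi\Big(\frac{v-\bar g_N/\sqrt n}{\sqrt\ee}\Big)\Big/\phi(v)+o(1)
\]
with respect to $\nu$, with a uniform error. The main term is a bounded
continuous function of the rescaled endpoint. By the asymptotic independence in
Proposition \ref{Prop-free}, the windows at the two extrema of this initial
segment converge in law to those of $\mu_\theta\otimes\mu_{-\theta}$. The
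tightness statement of that proposition also holds for the segment.

The law of $w$ is invariant under cyclic rotation. If
$D_{\vartheta_n,K}(w)>2\ell$, there are two positions at distance more than
$\ell$, one of minimal height and the other within $K$ of the minimum. After a
uniform rotation, both lie in $[0,N]$ with probability at least
$1-2\ee\geq1/2$. So tightness for the segment implies tightness of
$D_{\vartheta_n,K}(w)$. The same holds for $-\vartheta_n$.

By this tightness and rotation invariance, the two arcs defining
$\Gamma_{\pm\vartheta_n}(w)$ lie in $[0,N]$ with probability at least
$1-2\ee-o(1)$. Their initial points are then the first extrema of the segment.
We conclude by letting $\ee\to0$.
\end{proof}

By \eqref{eq-LLT}, the vectors $\bar w_i/\sqrt{n_i}$ converge jointly in law to
independent isotropic Gaussian vectors. These are almost surely linearly
independent. Their unit normal, taken with a random sign, is uniform on
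$\bb S^{d-1}$, hence almost surely generic. By Skorokhod's representation
theorem, we may assume that $((\bar w_i/\sqrt{n_i})_i,\theta_n)$ converges almost
surely. Given these data, the relators are independent and
Proposition \ref{Prop-cyclic} applies to each of them. Theorem \ref{Thm-local}
follows by dominated convergence. \qed

\section{Proof of Theorem \ref{Thm-BNS}}

\subsection{Non-degeneracy of the Fox matrix}
For generic $\theta$, the ring $\Nov(\bb Z^d,\theta)$ is a field. Abelianization
extends to a ring homomorphism $\Nov(F,\theta)\to\Nov(\bb Z^d,\theta)$, still
denoted by a bar. It does not decrease $\val$.

\begin{lemma}\label{Lem-det}
Let $\theta$ be generic. Then $\det\overline{M(\boldsymbol\gamma)}\neq0$ for
$\mu_\theta^{\otimes m}$-almost every $\boldsymbol\gamma$.
\end{lemma}

\begin{proof}
The rows are independent random vectors. It therefore suffices to prove that
\[
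f(\gamma)=\sum_{j\leq m}c_j\,\overline{\partial_j\gamma}
\]
is $\mu_\theta$-almost surely non-zero whenever the coefficients
$c_j\in\Nov(\bb Z^d,\theta)$ are not all zero. Fix $j$ with $c_j\neq0$. Let
$x=x_j^{\pm1}$ and $y=x_d^{\pm1}$ have positive height. Call $i\geq1$ a
\emph{site} if $\gamma_{5i+2}\cdots\gamma_{5i+5}$ is $yxyy$ or $yyxy$.

By \eqref{eq-mu}, \eqref{eq-Vt} and Lemma \ref{Lem-cont}, each allowed letter of
positive height has conditional probability bounded below, given the preceding
letters. So there are almost surely infinitely many sites. Since the height tends
to infinity, the points $\bar g_{5i+1}$ take infinitely many values as $i$ runs
over the sites.

Exchanging $yxyy$ and $yyxy$ at a site $i$ preserves $\mu_\theta$, by
\eqref{eq-mu}. It changes neither the set of sites nor any of the points
$\bar g_{5i'+1}$. It changes $f$ by $\pm c$ times the monomial $\bar g_{5i+1}$.
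Here $c\neq0$ does not depend on $i$: up to sign, it is a fixed monomial times
$c_j(1-\bar y)$.

Take the first $r$ sites at which $\bar g_{5i+1}$ has a value not taken at an
earlier site. The exchanges at these sites define a measure-preserving action of
$(\bb Z/2)^r$. Distinct monomials are linearly independent over $\bb Q$, so $f$
takes $2^r$ distinct values on each orbit. Hence $\mu_\theta(f=0)\leq2^{-r}$ for
every $r$.
\end{proof}

\subsection{Reduction to the terms of lowest height}
We call a matrix over $R$ \emph{regular} if its rows are left linearly
independent over $R$.

\begin{lemma}\label{Lem-reduce}
Let $\theta$ be generic, and let $M$ be an $m\times m$ matrix over
$\Nov(F,\theta)$ with $\det\overline M\neq0$. Then there are $E\in GL_m(\bb QF)$
and a regular matrix $L$ over $R$ such that $\val(EM-L)>0$.
\end{lemma}

\begin{proof}
For $E\in GL_m(\bb QF)$ we have $\det\overline{EM}\neq0$, so $EM$ has no zero
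row. Call $E$ \emph{normalized} if every row of $EM$ has valuation $0$. Any $E$
can be normalized by multiplying its rows on the left by elements of $F$. For
normalized $E$, let $L_E$ be the part of height $0$ of $EM$. Since $\theta$ is
generic, $L_E$ is a matrix over $R$.

By Lemma \ref{Lem-fir}, we can choose a normalized $E$ for which the row module
$N\subset R^m$ of $L_E$ is maximal. We can also choose $Q\in GL_m(R)$ such that
the first $r$ rows of $QL_E$ form a basis of $N$ and the others vanish. If $r=m$,
the pair $(QE,QL_E)$ proves the lemma.

Suppose that $r<m$. Let $u_1,\ldots,u_m$ be the rows of $QEM$, which all have
non-negative valuation. We construct vectors
\[
z_k\in u_m+\bb QF\,u_1+\cdots+\bb QF\,u_r,\qquad z_0=u_m .
\]
Given $z_k$, the matrix with rows $u_1,\ldots,u_{m-1},z_k$ belongs to
$GL_m(\bb QF)M$. So $z_k\neq0$, and we can pick $g\in F$ with
$\theta(g)=\val z_k$. Normalize this matrix, keeping the first $r$ rows and
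multiplying the last one by $g^{-1}$. The row module of the resulting part of
height $0$ contains $N$, so it equals $N$ by maximality. Hence there are
$a_1,\ldots,a_r\in R$ such that
\[
z_{k+1}=z_k-g(a_1u_1+\cdots+a_ru_r)
\]
satisfies $\val z_{k+1}>\val z_k$.

Let $S\subset\bb R_+$ be the additive monoid generated by the heights occurring
in $u_1,\ldots,u_m$. It has finitely many elements below any given level. By
induction, all the heights occurring in $z_k$ lie in $S$. Therefore
$\val z_k\to\infty$. On the other hand,
$\det(\bar u_1,\ldots,\bar u_{m-1},\bar z_k)$ is non-zero, does not depend on
$k$, and has valuation at least $\val z_k$. This is a contradiction.
\end{proof}

The matrix $L$ decides invertibility both in $F$ and in suitable quotients.

\begin{lemma}\label{Lem-transfer}
Let $G$ be a quotient of $F$ through which $\theta\in\bb S^{d-1}$ factors, and
let $H\subset F'$ be a subgroup which embeds in $G$. Let $M$ be an $m\times m$
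matrix over $\Nov(G,\theta)$. Suppose that $\val(EM-L)>0$, where
$E\in GL_m(\bb QF)$ and $L$ is regular with entries in $\bb QH$. Then $M$ has a
left inverse over $\Nov(G,\theta)$ if and only if $L$ has a left inverse over
$R$.
\end{lemma}

\begin{proof}
If $BL=I$ over $R$, then $\val(BEM-I)>0$, so $BEM$ is invertible.

Conversely, suppose that $M$, hence $EM$, has a left inverse. Let $e_i$ be the
$i$-th row of $I$, and choose a row $b$ with $bEM=e_i$. Let $b_0\in(\bb QG)^m$
be the part of lowest height of $b$. Since $\bb QG=\bigoplus_{g\in G/H}g\,\bb QH$,
the rows of $L$ remain left independent over $\bb QG$. So $b_0L$ is non-zero, and
it is the part of lowest height of $bEM$. Thus $b_0L=e_i$. Keeping only the terms
of $b_0$ supported in $H$, we get a solution of the same equation over $\bb QH$.
\end{proof}

\subsection{Passage to the limit}
Let $\chi(\theta,\boldsymbol\gamma)$ be $1$ if $M(\boldsymbol\gamma)$ is defined
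and has a left inverse over $\Nov(F,\theta)$, and $0$ otherwise. This function is
Borel, because a left inverse exists if and only if
$\val(BM(\boldsymbol\gamma)-I)>0$ for one of the countably many matrices $B$ over
$\bb QF$.

Let $M_\ell(\boldsymbol\gamma)$ be obtained by restricting the sums
\eqref{eq-Fox} to $1-\ell\leq k\leq\ell$. For integers $K,\ell$ and
$\iota\in\{0,1\}$, let $O^\iota_{K,\ell}$ be the set of
$(\theta,\boldsymbol\gamma)\in\bb S^{d-1}\times\bb X^m$ with the following
property. There are $E\in GL_m(\bb QF)$ and a regular matrix $L$ with entries in
$\bb QH_K$ such that
\[
\val_\theta E>-K,\qquad\val_\theta\big(EM_\ell(\boldsymbol\gamma)-L\big)>0,
\]
and $L$ has a left inverse over $R$ if and only if $\iota=1$. For fixed $E$ and
$L$, these are finitely many strict inequalities involving finitely many letters.
So $O^\iota_{K,\ell}$ is open. By Lemmas \ref{Lem-det} and \ref{Lem-reduce}, and
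Lemma \ref{Lem-transfer} with $G=F$, almost every $(\theta,\boldsymbol\gamma)$
satisfies
\begin{equation}\label{eq-eventually}
(\theta,\boldsymbol\gamma)\in O^{\chi(\theta,\boldsymbol\gamma)}_{K,\ell}
\quad\text{for all large }K\text{ and }\ell .
\end{equation}

We now return to $G_n$, with $n>4\ell$. Set
$\boldsymbol\Gamma^\pm=(\Gamma_{\pm\theta_n}(w_i))_{i\leq m}$. Let
$\Omega_{K,\ell}$ be the event that $H_K$ embeds in $G_n$, that
$\theta_n(x_d)\neq0$, and that all the $D_{\pm\theta_n,K}(w_i)$ are less than
$\ell$. By Lemma \ref{Lem-embed} and Theorem \ref{Thm-local}, for each $K$,
\begin{equation}\label{eq-Omega}
\lim_{\ell\to\infty}\liminf_{n\to\infty}\bb P(\Omega_{K,\ell})=1 .
\end{equation}

Rotate each relator so that it starts at the origin of $\Gamma_{\theta_n}(w_i)$.
This does not change $G_n$. Let $M$ be the resulting Fox matrix. The vertices of
$\Gamma_{\theta_n}(w_i)$ are $n_i$-periodic in $G_n$. So the first $\ell$ and the
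last $\ell$ letters of the relators contribute exactly the image of
$M_\ell(\boldsymbol\Gamma^+)$ to $M$. On $\Omega_{K,\ell}$, all the other terms
have height greater than $K$.

Suppose that $\Omega_{K,\ell}$ occurs and that
$(\theta_n,\boldsymbol\Gamma^+)\in O^\iota_{K,\ell}$. For the corresponding $E$
and $L$ we then have $\val_{\theta_n}(EM-L)>0$. By Lemmas \ref{Lem-transfer} and
\ref{Lem-Sikorav}, $\mathbf 1_{\{\theta_n\in\Sigma(G_n)\}}=\iota$. The same
argument applies to $(-\theta_n,\boldsymbol\Gamma^-)$.

Apply Theorem \ref{Thm-local} and the portmanteau theorem to these open sets.
Then let $\ell\to\infty$ and afterwards $K\to\infty$, using \eqref{eq-Omega},
\eqref{eq-eventually} and Fatou's lemma. For $\iota,\iota'\in\{0,1\}$, we obtain
\begin{multline*}
\liminf_{n\to\infty}\bb P\big(\mathbf 1_{\{\theta_n\in\Sigma(G_n)\}}=\iota,\
\mathbf 1_{\{-\theta_n\in\Sigma(G_n)\}}=\iota'\big)\\
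\geq\int\mu_\theta^{\otimes m}\big(\chi(\theta,\cdot)=\iota\big)\,
\mu_{-\theta}^{\otimes m}\big(\chi(-\theta,\cdot)=\iota'\big)\,d\theta .
\end{multline*}
The four right-hand sides add up to $1$. So the four limits exist and equality
holds.

Let $\alpha$ be the automorphism of $F$ which inverts $x_j$ and fixes the other
generators. It carries $\mu_\theta$ to $\mu_{\theta\circ\alpha}$. By
\eqref{eq-Fox}, $\partial_j(\alpha\gamma)=-\alpha(\partial_j\gamma)x_j^{-1}$, and
$\partial_i(\alpha\gamma)=\alpha(\partial_i\gamma)$ for $i\neq j$. Hence $q_d$ is
invariant under changes of sign of the coordinates. In particular
$q_d(-\theta)=q_d(\theta)$, and the formula in Theorem \ref{Thm-BNS} follows.

To prove that $0<q_d(\theta)<1$, we may assume that $\theta$ has positive
coordinates. By the remark following \eqref{eq-noreturn}, the following event has
positive measure: for each $i$, we have
$(\gamma^i_0,\gamma^i_1)=(x_d^{-1},x_i)$ and no later vertex of $\gamma^i$ has
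height $0$. On this event the part of height $0$ of $M(\boldsymbol\gamma)$ is
$I$, so $\chi=1$. Now change the requirement on $\gamma^1$ to
\[
(\gamma^1_0,\ldots,\gamma^1_5)=(x_d^{-1},x_1,x_d,x_1^{-1},x_d^{-1},x_1),
\]
again with no later vertex of height $0$. The new event also has positive
measure. On it, the part of height $0$ is $\mathrm{diag}(1+h,1,\ldots,1)$, with
$h=x_1x_dx_1^{-1}x_d^{-1}$. As $F'$ is orderable, $R$ has no zero divisors and
its left invertible elements are monomials. So this matrix is regular and has no
left inverse, and $\chi=0$ by Lemma \ref{Lem-transfer}. This ends the proof of
Theorem \ref{Thm-BNS}. \qed

\begin{proof}[Proof of Corollary \ref{Cor-main}]
With probability tending to $1$, the kernel of $\theta_n$ is the only normal
subgroup of $G_n$ with quotient $\bb Z$. By \cite{BNS}, it is finitely generated
if and only if both $\theta_n$ and $-\theta_n$ lie in $\Sigma(G_n)$. By a theorem
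of Kochloukova \cite{Koch}, in a group with a finite aspherical presentation of
deficiency one, a finitely generated normal subgroup with quotient $\bb Z$ is
free. So the corollary is the case $k=2$ of Theorem \ref{Thm-BNS}.
\end{proof}

\section{Proof of Theorem \ref{Thm-two}}

In this section $d=2$, and $\theta$ is generic with positive coordinates. We
write $U_i=V^\circ_\theta(x_i,\theta_i)$ and $W_i=V_\theta(x_i,\theta_i)$.

\subsection{The formula for $q_2$}
Under $\mu_\theta$, at each vertex of height $0$ the word uses both ascending
edges. So the part of height $0$ of $\partial_1\gamma$ is a signed sum of
distinct elements of $F'$, one for each such vertex. By
Lemma \ref{Lem-transfer}, $\chi=1$ if and only if $g_0$ is the only such vertex,
in agreement with Brown's criterion.

The admissible windows of radius $1$ are $(x_1^{-1},x_2)$ and $(x_2^{-1},x_1)$.
Each has $\nu$-measure $1/12$. By \eqref{eq-mu}, \eqref{eq-noreturn} and
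$\mu_\theta(\bb X)=1$,
\begin{equation}\label{eq-q2}
q_2(\theta)=U_1U_2/3,\qquad U_1W_2+U_2W_1=6 .
\end{equation}
This proves the first assertion of the theorem. By symmetry, we assume from now
on that $\theta_1>\theta_2>0$.

\subsection{Loops at the minimum}
A \emph{loop} is a non-empty reduced word $w\in F'$ whose non-empty proper
prefixes all have positive height. Let $\Lambda_{ij}$ be the sum of $3^{-|w|}$
over the loops which begin with $x_i$ and end with $x_j^{-1}$. Inverting words
shows that the matrix $\Lambda$ is symmetric. Moreover, $3\Lambda_{ij}$ is the
$\nu_{x_i}$-probability that the walk started at height $\theta_i$ is, at time
$\tau^\circ_{\theta_i}$, at height $0$ with last letter $x_j^{-1}$. In
particular, the row sums of $\Lambda$ are at most $1/3$.

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By
harmonicity, $V_\theta(x_j^{-1},0)=(JW)_j/3$. Stopping at
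$\tau^\circ_{\theta_i}$ and using \eqref{eq-noreturn}, we get $W=U+\Lambda JW$.
Solving for $W$ and substituting in \eqref{eq-q2} gives
\begin{equation}\label{eq-key}
(1-\Lambda_{12})\,q_2(\theta)
+\tfrac16\big(\Lambda_{22}U_1^2+\Lambda_{11}U_2^2\big)=\Delta,
\end{equation}
where $\Delta=\det(I-\Lambda J)=(1-\Lambda_{12})^2-\Lambda_{11}\Lambda_{22}$.

\begin{lemma}\label{Lem-Delta}
We have $\Delta=\frac8{27}e^{4\mathcal G/\pi}=0.95108\ldots$, where $\mathcal G$
is Catalan's constant.
\end{lemma}

\begin{proof}
We use Spitzer's rotation argument \cite{Spi}. Let $N_k$ be the number of
cyclically reduced words of length $k$ in $F'$. Rotated so as to start at a
minimum, such a word becomes a cyclically reduced product of $r$ loops, where $r$
is its number of minima. Counting words with a marked minimum in two ways, we get
\[
\sum_{k\geq1}\frac{N_k3^{-k}}k=\sum_{r\geq1}\frac{\tr(\Lambda J)^r}r=-\log\Delta .
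\]
The Ihara--Bass formula for the square lattice (see \cite{Clair}) states that for
$0\leq z<1/3$,
\[
-\sum_{k\geq1}\frac{N_kz^k}k=\log(1-z^2)+\int_{[0,2\pi]^2}
\log\big(1+3z^2-2z\cos\xi_1-2z\cos\xi_2\big)\frac{d\xi}{4\pi^2}.
\]
Let $z\to1/3$, and use the classical fact that the mean of
$\log(4-2\cos\xi_1-2\cos\xi_2)$ is $4\mathcal G/\pi$.
\end{proof}

\subsection{Proof of the upper bound}
Set $\lambda=\sqrt{\Lambda_{11}\Lambda_{22}}$. Then
$\Lambda_{22}U_1^2+\Lambda_{11}U_2^2\geq2\lambda U_1U_2=6\lambda q_2(\theta)$.
So \eqref{eq-key} gives
\begin{equation}\label{eq-upper}
q_2(\theta)\leq\frac{\Delta}{1-\Lambda_{12}+\lambda}
=\sqrt{\Delta+\lambda^2}-\lambda .
\end{equation}

If $w$ is a loop, so is $x_2wx_2^{-1}$. Hence
$9\Lambda_{22}\geq\Lambda_{11}+2\Lambda_{12}+\Lambda_{22}$. Next, since
$\theta_1>\theta_2$, the following words are loops counted by $\Lambda_{11}$:
\begin{itemize}
\item the words $x_1vx_1^{-1}$, where $x_2vx_2^{-1}$ is a loop;
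\item the words $x_1x_2^{-1}vx_1^{-1}$, where $vx_2^{-1}$ is a loop beginning
with $x_1$;
\item the inverses of the words of the second family.
\end{itemize}
These families are disjoint. Indeed, only the second has $x_2^{-1}$ as its second
letter, and only the third has $x_2$ as its last letter but one. Hence
$\Lambda_{11}\geq\Lambda_{22}+\frac29\Lambda_{12}$.

Combining the two inequalities, we get
$\Lambda_{22}\geq\frac{20}{63}\Lambda_{12}$ and
$\Lambda_{11}\geq\frac{34}{63}\Lambda_{12}$, so that
$\lambda\geq0.41\Lambda_{12}$. If $\lambda\leq0.01$, then
$\Lambda_{12}=1-\sqrt{\Delta+\lambda^2}>0.0247$, which forces $\lambda>0.01$.
So $\lambda>0.01$. The right-hand side of \eqref{eq-upper} decreases in
$\lambda$. Therefore $q_2(\theta)<0.9653$, and $p_2\leq0.9653^2<0.932$.

\subsection{Proof of the lower bound}
Let $D$ be a finite induced subgraph of $\bb Z^2$, with adjacency matrix $A_D$
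and diagonal matrix of degrees $\deg$. The generating matrix of the
non-backtracking paths in $D$ is
\[
(1-z^2)\big(I-zA_D+z^2(\deg-I)\big)^{-1},
\]
see \cite{ST}. The series converges at $z=1/3$, because the exit time of the walk
from $D$ has an exponential tail. Its value there is
\[
\tfrac83\big(\deg-A_D+\tfrac23(4I-\deg)\big)^{-1}.
\]
The matrix being inverted is the Laplacian of an electrical network. The edges of
$D$ have resistance $1$, and each edge leaving $D$ is a resistance $3/2$ to the
ground.

The half-plane $\{\theta>0\}$ is contained in
$\mathcal W=\{v\in\bb Z^2:v_1>0\text{ or }v_1+v_2>0\}$. The non-empty closed
non-backtracking paths at $\bar x_i$ in this half-plane have total weight
$9\Lambda_{ii}$. Consequently
\[
1+9\Lambda_{ii}\leq\frac8{3\,\mathcal C_i},
\]
where $\mathcal C_i$ is any lower bound for the conductance from $\bar x_i$ to
the ground which is valid for all large finite $D\subset\mathcal W$.

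By Rayleigh's monotonicity principle, we may delete edges. Each vertex $(1,-k)$,
$k\geq0$, is grounded through a resistance $3/2$. The vertices $(0,1)$ and
$(-1,2)$ are each grounded through a resistance $3/4$. Besides the direct
connection of the starting vertex to the ground, we keep the following branches
and the ground connections along them.
\[
\begin{array}{c|l|c}
\text{start}&\text{successive vertices}&\text{resistance}\\\hline
(0,1)&(0,2),(-1,2)&11/4\\
(0,1)&(1,1),(1,0),(1,-1)&47/16\\\hline
(1,0)&(1,-1),(1,-2)&31/16\\
(1,0)&(1,1),(0,1)&11/4\\
(1,0)&(2,0),\text{ then both }(2,-1),(2,-2),(2,-3),(1,-3)&343/90\\
&\text{and }(2,1),(2,2),(1,2),(0,2),(-1,2)&
\end{array}
\]
We can thus take
\[
\mathcal C_1=\tfrac23+\tfrac{16}{31}+\tfrac4{11}+\tfrac{90}{343}>1.808,\qquad
\mathcal C_2=\tfrac43+\tfrac4{11}+\tfrac{16}{47}>2.037 .
\]
It follows that $\Lambda_{11}<0.053$ and $\Lambda_{22}<0.035$. Hence
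$1-\Lambda_{12}=\sqrt{\Delta+\lambda^2}<0.977$.

By \eqref{eq-Vt}, $U_i\leq\frac32(\theta_i+\theta_1)$. On the arc
$\theta_1>\theta_2>0$, the means of $\theta_1^2$ and $(\theta_1+\theta_2)^2$ are
$\frac12+\frac1\pi$ and $1+\frac2\pi$. So the mean of
$\Lambda_{22}U_1^2+\Lambda_{11}U_2^2$ is at most
\[
0.035\cdot9\,\big(\tfrac12+\tfrac1\pi\big)
+0.053\cdot\tfrac94\,\big(1+\tfrac2\pi\big)<0.453 .
\]
By \eqref{eq-key} and Lemma \ref{Lem-Delta},
\[
\int q_2(\theta)\,d\theta\geq\frac{0.951-0.453/6}{0.977}>0.896 .
\]
The Cauchy--Schwarz inequality gives $p_2>0.896^2>0.8$. This completes the proof
of Theorem \ref{Thm-two}. \qed

\end{document}
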